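\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathscr C}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Kellogg's theorem for minimizers and their inverses]{Kellogg's theorem for minimizers of the Dirichlet energy and for their inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every minimizer of the weighted Dirichlet energy between multiply connected domains with $\C^{1,\alpha}$ boundaries is $\C^{1,\alpha}$ up to the boundary, whether or not it is injective. For smoother data it is $\C^{1,1}$, and it is as smooth as the boundary if it is injective. For doubly connected domains we show that a diffeomorphic minimizer exists exactly up to a critical modulus, which exceeds the modulus of the target. Kalaj conjectured that below the critical modulus the inverse is $\C^{1,\alpha}$ as well. We prove this for $\alpha\ge1/2$ and disprove it for every $\alpha<1/2$. We also disprove the Nitsche type bound for minimizers conjectured by Iwaniec, Koh, Kovalev and Onninen.
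\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $\X$ and $\Y$ be bounded planar domains, each bounded by $\nu\ge2$ disjoint Jordan curves, and let $\rho(w)|dw|$ be a conformal metric on $\Y$. The \emph{Dirichlet energy} of $f\colon\X\to\overline\Y$ is
\[
\E[f]=\int_\X\rho^2(f)\,|Df|^2 ,
\]
where $|Df|$ is the Hilbert--Schmidt norm. It does not depend on a choice of conformal metric on $\X$. Let $\mathcal H$ be the class of orientation preserving $W^{1,2}$ homeomorphisms of $\X$ onto $\Y$, and put $\mathsf E=\inf_{\mathcal H}\E$. By a \emph{minimizer} we mean a weak $W^{1,2}$ limit of a sequence $h_k\in\mathcal H$ with $\E[h_k]\to\mathsf E$. A homeomorphism of least energy is a minimizer, but in general a minimizer may collapse a part of $\X$ into $\partial\Y$. Where it does not, it satisfies the harmonic map equation
\begin{equation}\label{harm}
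f_{z\bar z}+2(\log\rho)_w(f)\,f_zf_{\bar z}=0 .
\end{equation}
We write $J$ for the Jacobian of $f$, and $\Mod\{r<|z|<R\}=\log(R/r)$.

\subsection{Admissible metrics}
Let $n\ge1$ and $0<\alpha<1$. We call $\rho$ \emph{$(n,\alpha)$-admissible} if
\[
\log\rho\in\C^{n-1,\alpha}(\overline\Y)\qquad\text{and}\qquad \mathcal K=-\rho^{-2}\Delta\log\rho\in L^\infty(\Y),
\]
the Laplacian being taken in the sense of distributions. Unlike the stronger conditions $\rho\in\C^n$, $\nabla\log\rho\in L^\infty$ imposed in \cite{K}, these are invariant under conformal maps between $\C^{n,\alpha}$ domains.

The theorem of Kellogg and Warschawski \cite{Po} says that a conformal map between $\C^{n,\alpha}$ domains is $\C^{n,\alpha}$ up to the boundary, \emph{and so is its inverse}. For minimizers the following is known.

\begin{proposition}\label{known}
Let $\nu=2$, and let $\rho$ be smooth, with bounded curvature and finite area.
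\begin{enumerate}
\item[(a)] \cite{IKKO,K14} If $\Mod\X\le\Mod\Y$, there is a diffeomorphic minimizer.
\item[(b)] \cite{K} If the boundaries are $\C^{n,\alpha}$, $\rho\in\C^n(\overline\Y)$ and $\nabla\log\rho\in L^\infty$, then every diffeomorphic minimizer is in $\C^{n,\alpha}(\overline\X)$.
\end{enumerate}
\end{proposition}

Part (b), due to Kalaj, improves an earlier theorem of Kalaj and Lamel \cite{KL}. For non-injective minimizers there are Lipschitz estimates \cite{CIKO,K21}; their existence, uniqueness and cracks were studied for $\rho\equiv1$ by Iwaniec and Onninen \cite{IO}. Kovalev and Li \cite{KoLi} constructed harmonic diffeomorphisms when $\Mod\X$ is slightly larger than $\Mod\Y$, without requiring them to minimize the energy.

The paper \cite{K} ends with a conjecture about the inverse. Let $T_\diamond$ be the supremum of the values of $\Mod\X$ for which a diffeomorphic minimizer exists. The conjecture asserts that $T_\diamond>\Mod\Y$, and that whenever $\Mod\X<T_\diamond$ there is a minimizer which is $\C^{1,\alpha}$ up to the boundary together with its inverse. It is posed for metrics of bounded curvature and finite area on a circular annulus, and in particular for $\rho\equiv1$ on a domain with $\C^{1,\alpha}$ boundary.

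Our first theorem removes both injectivity and double connectivity from Proposition~\ref{known}(b).

\begin{theorem}\label{A}
Let $\partial\X$ and $\partial\Y$ be of class $\C^{n,\alpha}$, let $\rho$ be $(n,\alpha)$-admissible, and let $f$ be a minimizer. Then:
\begin{enumerate}
\item[(a)] $f\in\C^{1,\alpha}(\overline\X)$;
\item[(b)] if $n\ge2$, then $f\in\C^{1,1}(\overline\X)$;
\item[(c)] if $f(\X)\subset\Y$, in particular if $f\in\mathcal H$, then $f\in\C^{n,\alpha}(\overline\X)$.
\end{enumerate}
\end{theorem}

The second theorem supplies the other half of Kellogg's theorem.

\begin{theorem}\label{B}
Assume in addition that $\nu=2$, and put $T=\Mod\X$. There are numbers $0\le T_-<\Mod\Y<T_+\le\infty$, depending only on $(\Y,\rho)$, with the following properties.
\begin{enumerate}
\item[(a)] A homeomorphic minimizer exists if and only if $T\le T_+$. In that case the minimizer $f$ is unique up to conformal automorphisms of $\X$, and is a diffeomorphism of $\X$ onto $\Y$.
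\item[(b)] If $T_-<T<T_+$, then $f\in\C^{n,\alpha}(\overline\X)$ and $f^{-1}\in\C^{n,\alpha}(\overline\Y)$.
\item[(c)] If $T\le T_-$ or $T=T_+$, then $f^{-1}$ is not Lipschitz.
\item[(d)] If $n+\alpha\ge3/2$, then $T_-=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Cthm}
Let $\rho\equiv1$ and $T>0$.
\begin{enumerate}
\item[(a)] For every $0<\alpha<1/2$ there is a domain $\Y$, bounded by two convex $\C^{1,\alpha}$ curves, for which $T_-\ge T$.
\item[(b)] There is a domain $\Y$, bounded by two convex analytic curves, for which $T_+=T$ and $\Mod\Y<\log\cosh T$.
\end{enumerate}
\end{theorem}

Thus $T_\diamond=T_+$, and for $(1,\alpha)$-admissible metrics Kalaj's conjecture is true if $\alpha\ge1/2$. It is false for every $\alpha<1/2$, already in the Euclidean case. Theorem~\ref{Cthm}(b) disproves the conjecture of Iwaniec, Koh, Kovalev and Onninen \cite[\S2]{IKKO} that a Euclidean diffeomorphic minimizer can exist only if $\Mod\Y\ge\log\cosh\Mod\X$. The sharpness of our hypotheses and exponents is discussed in Section~\ref{last}.

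\subsection{Organization of the paper and outline of the proof}
In Section~\ref{aux} we double the domains and use theorems of Jost--Schoen and Coron--H\'elein to show that a minimizer has least energy in its whole homotopy class. Competitors therefore need not be injective, and harmonic replacement gives Theorem~\ref{A} in Sections~\ref{lip}--\ref{high}. In Section~\ref{inv} we let $\Mod\X$ vary, as in \cite{IKKO}. The modulus coordinate of $f^{-1}$ defines a minimal or a maximal graph over $\Y$, and these graphs are ordered. (Lifts to minimal surfaces appear in \cite{KL}; the duality between the two kinds of graphs is Calabi's \cite{Ca}.) Two key lemmas on the boundary Jacobian are proved in Section~\ref{key}. Section~\ref{last} contains the examples.

\section{Auxiliary results}\label{aux}

\subsection{Charts}
By the theorems of Koebe and Kellogg--Warschawski we may assume, until Section~\ref{last}, that $\X$ and $\Y$ are bounded by circles. A \emph{flat chart} is a local conformal coordinate, $\zeta=s+it$ on $\overline\X$ or $w=u+iv$ on $\overline\Y$, in which the domain lies in the right half-plane and its boundary, if it meets the chart, lies on the imaginary axis. Inside $\Y$ we have $\log\rho\in W^{2,8}_{\rm loc}\subset\C^{1,1/2}_{\rm loc}$. At the boundary this requires a different chart.

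\begin{lemma}\label{chart}
Near each point of $\partial\Y$ there is a conformal coordinate, $\C^{1,\alpha}$ up to the boundary together with its inverse, in which the density of the metric belongs to $W^{2,8}$.
\end{lemma}

\begin{proof}
On a half-disk of a flat chart let $\psi\in W^{2,8}$ be the logarithmic potential of $\Delta\log\rho$. The function $\log\rho-\psi$ is harmonic and $\C^{0,\alpha}$. By Privalov's theorem it equals $\log|\Psi'|$, where $\Psi$ is holomorphic, and is $\C^{1,\alpha}$ and injective on a smaller closed half-disk. In the coordinate $\Psi$ the logarithm of the density is $\psi\circ\Psi^{-1}$, which is $\C^{1,\alpha}$ and has bounded Laplacian. Repeat the construction. This time the harmonic part is $\C^{1,\alpha}$, so the new change of coordinate is $\C^{2,\alpha}$ and preserves $W^{2,8}$.
\end{proof}

We call such a chart \emph{regular}. In it $\partial\Y$ is a $\C^{1,\alpha}$ arc and $\nabla\log\rho\in\C^{0,1/2}$. We denote the density by $\rho$ in every chart.

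\subsection{Minimality in the homotopy class}

\begin{proposition}[{\cite[\S2]{IO}}]\label{equi}
Every weak $W^{1,2}$ limit $f$ of maps in $\mathcal H$ is a uniform limit of orientation preserving homeomorphisms of $\overline\X$ onto $\overline\Y$, and
\[
|f(z)-f(z')|^2\le \frac{C(\X,\Y)}{\log(e+1/|z-z'|)}\int_\X|Df|^2 .
\]
\end{proposition}

\begin{proposition}[\cite{JS,CH}]\label{closed}
Let $\Sigma,\Sigma'$ be closed Riemann surfaces of genus at least one, with a smooth conformal metric on $\Sigma'$. Every orientation preserving homeomorphism $\Sigma\to\Sigma'$ is homotopic to a harmonic diffeomorphism $h$. This map minimizes the energy in its homotopy class. Any other minimizing map in the class is $h\circ\tau$, where $\tau$ is a translation in genus one and the identity in higher genus.
\end{proposition}

In genus one the last two assertions are seen directly. The Hopf differential is constant, so the pulled back metric is $\mu|dz|^2+\beta^2$, with $\mu>0$ and a constant real $1$-form $\beta$. If $k$ is homotopic to the identity, the energy of $h\circ k$ is $\int\mu(k)|Dk|^2+\int|k^*\beta|^2\ge2\int\mu+\int|\beta|^2$, and equality forces $k$ to be holomorphic.

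Let $\mathcal M$ be the class of continuous $W^{1,2}$ maps $(\overline\X,\partial\X)\to(\overline\Y,\partial\Y)$ that are homotopic, as maps of pairs, to an orientation preserving homeomorphism.

\begin{lemma}\label{relax}
We have $\E[g]\ge\mathsf E$ for all $g\in\mathcal M$. Every minimizer $f$ belongs to $\mathcal M$, satisfies $\E[f]=\mathsf E$ and $J\ge0$, and is a strong limit of a minimizing sequence.
\end{lemma}

\begin{proof}
Let $\hat\X,\hat\Y$ be the doubles, of genus $\nu-1$, with anticonformal involutions $j,j'$. The metric extends to a continuous $j'$-invariant metric. A uniformly small change of $\log\rho$ multiplies all energies by factors close to $1$, so for the first assertion we may assume that the extended metric is smooth.

Let $g$ be homotopic to the homeomorphism $\varphi$, and let $\hat g,\hat\varphi$ be their doubles. Let $h$ be a harmonic diffeomorphism homotopic to $\hat\varphi$. Then $j'hj$ is a minimizing map in the same class, so $h^{-1}j'h=\tau j$ with $\tau$ as in Proposition~\ref{closed}.

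If $\nu=2$, then $\tau j$ has the form $(s,t)\mapsto(a-s,t+b)$ on a rectangular torus. It has fixed points, so $b=0$. Hence $h^{-1}(\Y)$ is a translate of $\X$, and after a translation $h(\X)=\Y$.

If $\nu\ge3$, then $h(\partial\X)=\partial\Y$, so $h(\X)$ is $\Y$ or $j'(\Y)$. In the second case $\hat\varphi^{-1}h$ would map one oriented boundary curve $\gamma_1$ of $\X$ onto some $\gamma_i$ with the opposite orientation. This gives $\gamma_1+\gamma_i=0$ in $H_1(\hat\X)$, which is false because the only relation among these classes is $\gamma_1+\dots+\gamma_\nu=0$.

In both cases $h|_\X\in\mathcal H$, and $2\mathsf E\le\E[h]\le\E[\hat g]=2\E[g]$.

Now let $h_k\rightharpoonup f$ be a minimizing sequence. By Proposition~\ref{equi} the convergence is uniform and $f\in\mathcal M$. Lower semicontinuity gives $\E[f]\le\mathsf E$, hence equality. Thus $\int\rho^2(f)|Dh_k|^2\to\int\rho^2(f)|Df|^2$. So the convergence is strong, and $J\ge0$.
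\end{proof}

\subsection{Two facts from elliptic theory}
The first is Campanato's iteration \cite[Ch.~III]{Gi}. Put $\phi(r)=\inf_A\|DF-A\|_{L^2(B_r)}$ for concentric disks $B_r$, the infimum being over constant matrices. Let $0<\delta<1$. If for each $r\le R$ there is a harmonic $k$ with $\|D(F-k)\|_{L^2(B_r)}\le Cr^{1+\delta}$, then
\begin{equation}\label{camp}
\phi(r)\le C'(r/R)^{1+\delta}\bigl(\phi(R)+R^{1+\delta}\bigr),\qquad r\le R .
\end{equation}
A bound $\phi(r)\le Cr^{1+\delta}$, uniform in the center, implies $DF\in\C^{0,\delta}$.

The second is a boundary point lemma, proved by the method of Finn and Gilbarg \cite{FG}.

\begin{lemma}\label{hopf}
Let $D$ be a half-disk in $\{\operatorname{Re}z>0\}$ centered at $0$, and let $W\in\C^1(\overline D)$ be a weak solution of
\[
\dv(A\nabla W+Wb)=b\cdot\nabla W+cW ,
\]
where $A$ is positive definite, $A$ and $b$ are H\"older continuous on $\overline D$, and $c\in L^3(D)$. If $W>0$ in $D$ and $W(0)=0$, then the inner normal derivative of $W$ at $0$ is positive.
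\end{lemma}

\begin{proof}
Let $\Omega=\{1/2<|z-1|<1\}$. The function $W(rz)$ solves $\mathcal L_rW=0$ in $\Omega$, with coefficients $A(rz)$, $rb(rz)$, $r^2c(rz)$. As $r\to0$ these tend to $A(0),0,0$ in $\C^{0,\delta}$, $\C^{0,\delta}$, $L^3$, for some $0<\delta\le1/3$. Since $L^3\subset\dv\C^{0,\delta}$, we have $\mathcal L_r\to\mathcal L_0$ in norm as operators $\C^{1,\delta}(\overline\Omega)\to\dv\C^{0,\delta}(\overline\Omega)$. The Dirichlet problem for $\mathcal L_0$ is uniquely solvable in these spaces \cite[Theorem 8.34]{GT}.

Hence for small $r$ there is a solution of $\mathcal L_r\varphi_r=0$ equal to $1$ on the inner circle and to $0$ on the outer one, and $\varphi_r\to\varphi_0$ in $\C^1(\overline\Omega)$. By the classical Hopf lemma $\varphi_0$, and thus $\varphi_r$, has positive inner normal derivative at $0$. For small $r$ the operator $-\mathcal L_r$ is coercive on $W^{1,2}_0(\Omega)$, so comparison gives $W(rz)\ge\varepsilon\varphi_r(z)$ for some $\varepsilon>0$.
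\end{proof}

\section{Proof of Lipschitz continuity}\label{lip}

We freeze the coefficient, as in Giaquinta and Giusti \cite{GG}. No bound on the curvature is used here.

\begin{lemma}\label{first}
Every minimizer $f$ is in $\C^{1,\alpha/4}(\overline\X)$, with a bound depending only on $\X$, $\Y$, $\alpha$ and $\|\log\rho\|_{\C^{0,\alpha}}$. In flat charts $f=u+iv$ satisfies $u=v_s=0$ on $\partial\X$.
\end{lemma}

\begin{proof}
By Proposition~\ref{equi}, $f$ maps disks of a fixed small radius into flat charts. Near $\partial\X$ extend $u$ as an odd and $v$ as an even function of $s$.

Let $B$ be a small disk, either contained in $\X$ or centered on $\partial\X$, and let $k$ be the harmonic extension of $f|_{\partial B}$. By symmetry and the maximum principle, $k$ maps $B\cap\partial\X$ into $\{u=0\}$, and maps $B\cap\X$ into the smallest coordinate rectangle containing $f(B\cap\overline\X)$. Replacing $f$ by $k$ on $B\cap\overline\X$ thus gives a map in $\mathcal M$. Lemma~\ref{relax} and the H\"older continuity of $\rho$ yield
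\[
\int_B|D(f-k)|^2=\int_B|Df|^2-\int_B|Dk|^2\le C(\osc_Bf)^\alpha\int_B|Df|^2 .
\]
A disk $B_r$ that meets $\partial\X$ lies in a disk of radius $2r$ centered on $\partial\X$. So for every small disk $B_r$ there is a harmonic $k$ with
\begin{equation}\label{freeze}
\int_{B_r}|D(f-k)|^2\le C(\osc_{B_{3r}}f)^\alpha\int_{B_{3r}}|Df|^2 .
\end{equation}
It follows that $\int_{B_{\vartheta r}}|Df|^2\le C(\vartheta^2+(\osc_{B_{3r}}f)^\alpha)\int_{B_{3r}}|Df|^2$ for $0<\vartheta<1$. The oscillation tends to $0$ uniformly with $r$. Iteration and Morrey's lemma therefore give $\int_{B_r}|Df|^2\le C_\beta r^{2\beta}$ and $f\in\C^{0,\beta}$ for every $\beta<1$.

Choose $\beta$ with $(2+\alpha)\beta=2+\alpha/2$. The right side of \eqref{freeze} is then at most $Cr^{2+\alpha/2}$, and \eqref{camp} shows that the extended map is $\C^{1,\alpha/4}$. Since $v$ is even, $v_s=0$ on $\partial\X$.
\end{proof}

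\section{Proof of Theorem \ref{A} for $n=1$}

We use flat charts on $\overline\X$ and finitely many regular charts near $\partial\Y$. In these charts $f$ and $a=\rho^2$ are Lipschitz. Fix $z_0\in\overline\X$. For small $r$ let $D_r$ be the half-disk of radius $r$ centered at $z_0$ if $z_0\in\partial\X$, with straight side $I_r$. If $z_0\in\X$, let $D_r$ be the disk, with $r\le\dist(z_0,\partial\X)$, and let $I_r=\emptyset$.

If $f(z_0)$ is close to $\partial\Y$, move the chart rigidly so that a nearest boundary point is the origin and the inner normal there is the $u$-axis. Then locally
\[
\overline\Y=\{u\ge\gamma(v)\},\qquad v(z_0)=0,\qquad|\gamma'(v)|\le C|v|^\alpha .
\]
Otherwise take a flat chart with $v(z_0)=0$, and put $\gamma=0$. The constants below do not depend on $z_0$.

Put $g=u-\gamma(v)\ge0$ and $F=(g,v)$, so that $g=0$ on $I_r$. If $z_0\in\partial\X$, reflect $g$ oddly and $v$ evenly. Let $\hat F=(\hat g,\hat v)$ be the harmonic replacement of $F$ in the full disk. We have $\hat g\ge0$ in $D_r$ and $\hat g=0$ on $I_r$. Hence
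\[
k=(\hat g+\gamma(\hat v),\hat v)
\]
defines a competitor in $\mathcal M$. Write $\|\cdot\|$ for the norm of $L^2(D_r)$, and let $X=\|D(F-\hat F)\|$. Since $|v|,|\hat v|\le Cr$ and $\|D\hat F\|\le\|DF\|\le Cr$,
\begin{equation}\label{small}
\|\nabla\gamma(v)\|+\|\nabla\gamma(\hat v)\|\le Cr^{1+\alpha},\qquad\|D(f-k)\|\le X+Cr^{1+\alpha}.
\end{equation}

Let $a_0=a(f(z_0))$. Minimality, the bound $|a(k)-a_0|\le Cr$ and Poincar\'e's inequality give
\begin{equation}\label{upper}
\begin{split}
a_0\int_{D_r}(|Df|^2-|Dk|^2)&\le\int_{D_r}(a_0-a(k))(|Df|^2-|Dk|^2)\\
&\quad+\int_{D_r}(a(k)-a(f))|Df|^2\le Cr^2\|D(f-k)\| .
\end{split}
\end{equation}
On the other hand, expanding the squares and using \eqref{small},
\begin{equation}\label{expand}
\begin{split}
\int_{D_r}(|Df|^2-|Dk|^2)={}&X^2+2\int_{D_r}\nabla(g-\hat g)\cdot\nabla\gamma(v)\\
&+2\int_{D_r}\nabla\hat g\cdot\nabla(\gamma(v)-\gamma(\hat v))+O(r^{2+2\alpha}).
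\end{split}
\end{equation}
The first integral on the right is $O(r^{1+\alpha}X)$. The second equals $-\int_{I_r}\hat g_s\,(\gamma(v)-\gamma(\hat v))\,dt$, because $\hat g$ is harmonic and $v=\hat v$ on the circular part of $\partial D_r$.

In the boundary case $0\le g\le Cs$. The maximum principle gives $0\le\hat g\le Cs$, and so $0\le\hat g_s\le C$ on $I_r$. Thus the second integral is bounded in absolute value by
\[
Cr^\alpha\int_{I_r}|v-\hat v|\,dt\le Cr^\alpha\int_{D_r}|\nabla(v-\hat v)|\le Cr^{1+\alpha}X .
\]
Now \eqref{small}--\eqref{expand} give $X^2\le Cr^{1+\alpha}X+Cr^{2+2\alpha}$, that is, $X\le Cr^{1+\alpha}$.

Apply \eqref{camp} to $F$, and note that $|DF-Df|\le Cr^\alpha$ on $D_r$. For $z_0\in\partial\X$ we take a fixed $R$ and obtain
\[
\inf_A\|Df-A\|_{L^2(D_r)}\le Cr^{1+\alpha}.
\]
For $z_0\in\X$ we take for $R$ the smaller of that fixed radius and $\dist(z_0,\partial\X)$. The boundary case gives $\phi(R)\le CR^{1+\alpha}$, and the same estimate follows. Hence $f\in\C^{1,\alpha}(\overline\X)$. This proves (a), and (c) for $n=1$. \qed

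\section{Proof of Theorem \ref{A} for $n\ge2$}\label{high}

We return to flat charts, and put $Q=Q_1+iQ_2=-8(\log\rho)_w(f)f_\zeta f_{\bar\zeta}$. By (a), $Q\in\C^{0,\alpha}$. Within $\mathcal M$ we may vary $v$ freely, increase $u$ inside $\X$, and vary $u$ freely where $u>0$. Hence
\[
\Delta v=Q_2,\qquad\Delta u\le Q_1,\qquad\Delta u=Q_1\ \text{ on }\{u>0\},
\]
with $u=v_s=0$ on $\partial\X$. In particular $v\in\C^{2,\alpha}$.

If $f(\X)\subset\Y$, then $\Delta f=Q$ throughout $\X$. For $1\le j\le n-1$, $f\in\C^{j,\alpha}$ implies $Q\in\C^{j-1,\alpha}$. Schauder's estimates for the Dirichlet and Neumann problems then give $f\in\C^{j+1,\alpha}$. This proves (c).

For (b) we argue as in the classical obstacle problem; compare \cite{Fr}. Let $Z=\{u=0\}\cap\X$, on which $\nabla u=0$. Test the equation on $\{u>0\}$ with $\varphi\,\eta(u/\varepsilon)$, where $\varphi\ge0$ and $\eta$ is nondecreasing, with $\eta=0$ near $0$ and $\eta=1$ on $[1,\infty)$. Letting $\varepsilon\to0$ gives $\Delta u\ge Q_1\chi_{\{u>0\}}$. So $\Delta u$ is bounded, $u\in W^{2,2}$, and $D^2u=0$ a.e.\ on $Z$.

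We claim that $u\le Cr^2$ on $B_r(z_0)\cap\X$ for $z_0\in Z$ and small $r$. Let $d=\dist(z_0,\partial\X)$. For $r\le d/2$ this is Harnack's inequality. For $r>d/2$ take the half-disk $D_R$, $R=8r$, centered at the nearest boundary point, and let $h\ge0$ be the harmonic extension of $u|_{\partial D_R}$. The barrier $s(R-s)$ gives $|u-h|\le CRs$, so $h(z_0)\le CRd$. By the Poisson formula the values of $h/s$ on $D_{R/2}$ are comparable to each other. Hence $u\le CRs$ on $D_{R/2}$, which proves the claim.

Finally let $u(z)>0$, and let $\delta$ be the smaller of $\dist(z,Z)$ and a fixed radius. On $B_\delta(z)\cap\X$ we have $\Delta u=Q_1$ and $u\le C\delta^2$, and $u$ vanishes on the flat part of the boundary. The scale invariant Schauder estimate gives $|D^2u(z)|\le C$. This proves (b). \qed

\section{Proof of Theorem \ref{B}}\label{inv}

\subsection{The Hopf differential}
We identify $\X$ with the cylinder $\X_T=(0,T)\times\mathbb R/2\pi\mathbb Z$, and $\Y$ with $\X_L$, where $L=\Mod\Y$. Composing with $\zeta\mapsto T-\zeta$ if necessary, we assume that minimizers take $\{s=0\}$ to $\{u=0\}$. They then have degree one on each circle.

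Inner variations show that $\rho^2(f)f_\zeta\overline{f_{\bar\zeta}}$ is holomorphic. By Lemma~\ref{first} it is continuous on $\overline\X$ and real on $\partial\X$, so it is a real constant $\kappa/4$. With $p=\rho(f)|f_s|$ and $q=\rho(f)|f_t|$, this means
\begin{equation}\label{H}
f_s\perp f_t,\qquad p^2-q^2=\kappa,\qquad\rho^2(f)J=pq .
\end{equation}
We have $\int J=2\pi L$. If $\kappa>0$, then $2\pi L>\int|f_t|^2\ge2\pi T$. If $\kappa<0$, then $2\pi L>\int|f_s|^2\ge2\pi L^2/T$. If $\kappa=0$, then $f$ is holomorphic, so $T=L$ and $f$ is a rotation. Thus $\kappa$ has the sign of $L-T$.

For $\kappa\ne0$ put $\lambda=\sqrt{|\kappa|}$, and define a continuous $\omega\ge0$ on $\overline\X$ by
\[
\max(p,q)=\lambda\cosh\omega,\qquad\min(p,q)=\lambda\sinh\omega .
\]
Then $J$ is comparable to $\omega$, and in any conformal chart of the target $2\rho(f)f_\zeta=\lambda e^{\omega+i\theta}$, with $\theta=\arg f_\zeta$.

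On $f^{-1}(\Y)$ the map $f$ satisfies \eqref{harm} and is $\C^2$. With $\ell=\log\rho$, that equation reads $(\omega+i\theta)_{\bar\zeta}=\ell_{\bar w}\overline{f_\zeta}-\ell_wf_{\bar\zeta}$. In real form,
\begin{equation}\label{CR}
*d\omega=d\theta+f^*(*d\ell).
\end{equation}
Taking the exterior derivative, after mollifying $\ell$ in the last term, gives a weak form of the Bochner formula of \cite{SY}:
\begin{equation}\label{boch}
|\Delta\omega|\le\|\Delta\ell\|_\infty J\le C_0\,\omega\qquad\text{on }f^{-1}(\Y).
\end{equation}

Suppose $f(\X)\subset\Y$. Since $\omega\not\equiv0$, the strong maximum principle gives $\omega>0$ in $\X$. The barrier $\sinh(\sqrt{C_0}\,s)$ and its mirror image then give
\begin{equation}\label{lin}
\omega\ge c\min(s,T-s),\qquad c>0 .
\end{equation}
Conversely, if $J>0$ in $\X$, then $f\colon\X\to\Y$ is a proper local diffeomorphism of degree one, hence a diffeomorphism. If $J>0$ on $\overline\X$, it is a diffeomorphism of the closures.

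\subsection{Uniqueness and compactness}
The next lemma uses the splitting of the metric from \cite{CH}. For $\rho\equiv1$ it is contained in \cite{IO}.

\begin{lemma}\label{uniq}
Let $f\in\C^1(\overline\X)$ be an orientation preserving diffeomorphism of $\X$ onto $\Y$ that preserves the ends and satisfies \eqref{H} with $\kappa\neq0$. Then the minimizers are exactly the maps $f(\zeta+ic)$, $c\in\mathbb R$.
\end{lemma}

\begin{proof}
Write $f^{-1}=S+i\Theta$. The function $S$ is continuous on $\overline\Y$, with boundary values $0$ and $T$. Let $P=S$ if $\kappa>0$ and $P=\Theta$ if $\kappa<0$. Since $\lambda|\nabla P|\le\rho$, the function $P$ has a Lipschitz extension to $\overline\Y$.

Let $g$ be a minimizer, $O=g^{-1}(\Y)$, $k=f^{-1}\circ g$ on $O$, and $\mu=\min(p,q)^2$. By \eqref{H},
\[
\rho^2(g)|Dg|^2=\mu(k)|Dk|^2+\lambda^2|\nabla(P\circ g)|^2\qquad\text{on }O .
\]
Off $O$ the left side is a.e.\ at least $\lambda^2|\nabla(P\circ g)|^2$. Since $g\in\C^1$ has degree one and $\mu/J$ is bounded, $\int_O\mu(k)J_k=\int_\X\mu$. Moreover $P\circ g$ increases by $T$ along each segment $t=\rm const$ if $\kappa>0$, and by $2\pi$ along each circle if $\kappa<0$. In both cases $\int_\X|\nabla(P\circ g)|^2\ge2\pi T$. Therefore
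\[
\E[g]\ge2\int_\X\mu+2\pi T\lambda^2=\E[f]\ge\mathsf E .
\]
Equality holds throughout. So $k$ is holomorphic, and $P\circ g$ equals $s$, respectively $t$, up to a constant.

On a component $O'$ of $O$ we thus have $k=\zeta+c'$. The function $S\circ g=s+\operatorname{Re}c'$ takes only the values $0$ and $T$ on $\partial O'$, where it attains both of its extremes. This forces $\operatorname{Re}c'=0$ and $O'=\X$.
\end{proof}

Let $\mathcal D$ be the set of $T$ for which some minimizer is a homeomorphism, and $\mathcal G\subset\mathcal D$ the set of $T$ for which some minimizer has $J>0$ on $\overline\X$. For $T\in\mathcal D$ the minimizer is a diffeomorphism, unique up to rotation. Clearly $L\in\mathcal G$.

\begin{lemma}\label{comp}
Let $T_k\to T\in(0,\infty)$ and $\log\rho_k\to\log\rho$ uniformly, with $\|\log\rho_k\|_{\C^{0,\alpha}}+\|\Delta\log\rho_k\|_\infty$ bounded. Let $f_k$ be minimizers for $(T_k,\rho_k)$. Then a subsequence of $f_k(sT_k/T,t)$ converges in $\C^1(\overline\X_T)$ to a minimizer $f$. If the $f_k$ are homeomorphisms, so is $f$.

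Consequently $\mathcal D$ is closed in $(0,\infty)$, $\mathcal G$ is open, and $\kappa$ is continuous on $\mathcal D$.
\end{lemma}

\begin{proof}
Lemma~\ref{first} gives a convergent subsequence. Rescaling and the change of metric multiply all energies by factors tending to $1$. So homeomorphisms sufficiently close to $f_k$, provided by Lemma~\ref{relax}, yield a minimizing sequence converging to $f$.

Let the $f_k$ be homeomorphisms; we may assume $T\ne L$. The constant in \eqref{boch} is uniform, so $|\Delta\omega|\le C_0\omega$ holds for the limit in all of $\X$. As $\omega\not\equiv0$, we get $\omega>0$, and $f$ is a diffeomorphism. Openness of $\mathcal G$ and continuity of $\kappa$ follow from the $\C^1$ convergence and uniqueness.
\end{proof}

\subsection{Comparison of graphs}
For $T\in\mathcal D\setminus\{L\}$ put $U=\lambda S$ and $H=H(T)=\lambda T$. By \eqref{H}, $|\nabla U|=\rho\lambda/p$ and $d\Theta=(p/q)\,{*dS}$. Hence $U\in\C^2(\Y)\cap\C(\overline\Y)$ solves
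\begin{equation}\label{graph}
\dv\frac{\nabla U}{\sqrt{1-(\operatorname{sgn}\kappa)\rho^{-2}|\nabla U|^2}}=0,\qquad U|_{u=0}=0,\quad U|_{u=L}=H ,
\end{equation}
and the flux of this vector field across a circle is $2\pi\lambda$. For $\kappa<0$ this is the minimal surface equation in $(\Y,\rho)\times\mathbb R$. For $\kappa>0$ it is the maximal surface equation.

Let $T,\tilde T\in\mathcal D$ lie on the same side of $L$; tildes mark the objects belonging to $\tilde T$. The difference $\tilde U-U$ solves a linear, locally uniformly elliptic equation in divergence form with no lower order terms. By the strong maximum principle,
\begin{equation}\label{order}
H<\tilde H\quad\Longrightarrow\quad U<\tilde U\ \text{ and }\ H-U<\tilde H-\tilde U\ \text{ in }\Y .
\end{equation}
If $H=\tilde H$, then $U=\tilde U$. The fluxes then agree, so $\lambda=\tilde\lambda$ and $T=\tilde T$. Thus $H$ is injective on each of $\mathcal D\cap(0,L)$ and $\mathcal D\cap(L,\infty)$. It is also positive and continuous, and $H(T)\to0$ as $T\to L$.

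The following two lemmas are proved in the next section.

\begin{lemma}[First key lemma]\label{key1}
If $\rho$ is $(1,1/2)$-admissible, then $\mathcal D\cap(0,L)\subset\mathcal G$.
\end{lemma}

\begin{lemma}[Second key lemma]\label{key2}
If $T,\tilde T\in\mathcal D\cap(L,\infty)$ and $H<\tilde H$, then $T\in\mathcal G$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{The range $T>L$.} Let $T_+=\sup\{T:[L,T]\subset\mathcal G\}$. Then $T_+>L$, because $\mathcal G$ is open. If $T_+$ is finite, then $T_+\in\mathcal D\setminus\mathcal G$. Suppose $\tilde T\in\mathcal D$ and $\tilde T>T_+$. Lemma~\ref{key2} gives $H(\tilde T)\le H(T_+)$. By continuity $H(\tilde T)=H(T)$ for some $T\in(L,T_+]$, which contradicts injectivity. So $\mathcal D$ contains no point beyond $T_+$.

\emph{The range $T<L$.} If $n+\alpha\ge3/2$, then $\rho$ is $(1,1/2)$-admissible. By Lemma~\ref{key1} the set $\mathcal G\cap(0,L]$ is open and closed in $(0,L]$, so it is the whole interval.

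In general, let $\log\rho_k$ be mollifications of $\log\rho$ in the variable $v$. They have uniformly bounded Laplacians and smooth boundary values. So they lie in $W^{2,8}(\Y)$, and the previous case applies to $\rho_k$. Lemma~\ref{comp} now gives $(0,L]\subset\mathcal D$. Being continuous and injective, $H$ is strictly decreasing on $(0,L)$.

Let $\tilde T<T<L$ and $\tilde T\in\mathcal G$. Then $\tilde U\in\C^1(\overline\Y)$ and $|\nabla\tilde U|<\rho$ on $\overline\Y$. By \eqref{order}, as $s\to0$,
\[
\lambda s=U(f(s,t))\le\tilde U(f(s,t))\le\frac{|\nabla\tilde U|}{\rho}(f(0,t))\,p(0,t)\,s+o(s).
\]
Hence $p(0,t)>\lambda$, that is, $\omega(0,t)>0$. The circle $s=T$ is treated in the same way, so $T\in\mathcal G$.

We have shown that $\mathcal D=\{T:T\le T_+\}$ and $\mathcal G=(T_-,T_+)$ for some $T_-\in[0,L)$, with $T_-=0$ if $n+\alpha\ge3/2$. This gives (a) and (d). Part (b) follows from Theorem~\ref{A}(c) and the inverse function theorem. For $T\in\mathcal D\setminus\mathcal G$ the continuous function $J$ vanishes at a boundary point, so $Df^{-1}$ is unbounded. This gives (c).
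\end{proof}

\section{Proof of the key lemmas}\label{key}

In both proofs we suppose that $\omega$ vanishes at a boundary point, which by symmetry we take to be $\zeta=0$. We use a regular chart near $f(0)$.

\begin{proof}[Proof of Lemma \ref{key1}]
Here $\kappa>0$, so $f_s\ne0$, $\theta=\arg f_s$, and $|f_t|\le C\omega$. For $0<r\le r_0\le1$, with $r_0$ small, put
\begin{gather*}
\Lambda(r)=\int_{-r}^r\omega(it)\,dt,\qquad m(r)=\frac{\Lambda(r)}{r^2},\qquad M(r)=\int_r^{r_0}\frac{m(\tau)}{\tau}\,d\tau,\\
I(r)=\int_{-\pi/2}^{\pi/2}\omega(re^{i\varphi})\,d\varphi,\qquad N(r)=\frac1r\int_{-\pi/2}^{\pi/2}\omega(re^{i\varphi})\cos\varphi\,d\varphi .
\end{gather*}
The two differential identities below are used in integrated form. They are justified by translating all functions by $\varepsilon$ in the $s$ direction and letting $\varepsilon\to0$.

Integrating \eqref{CR} over the semicircle $\Gamma_r$ from $-ir$ to $ir$ gives
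\[
rI'(r)=\theta(ir)-\theta(-ir)+\int_{\Gamma_r}f^*(*d\ell).
\]
By Lemma~\ref{first}, $\theta(it)$ is the direction of the inner normal to $\partial\Y$ at $f(it)$. The boundary is $\C^{1,1/2}$ and $|f(ir)-f(-ir)|\le C\Lambda(r)$. Hence $|\theta(ir)-\theta(-ir)|\le C\Lambda(r)^{1/2}$. Freezing the $\C^{0,1/2}$ form $*d\ell$ at $f(0)$ shows that the integral is $O(\Lambda(r)+r^{3/2})$. Since $I(0+)=0$, we obtain
\begin{equation}\label{Nup}
N(r)\le\frac{I(r)}r\le\frac Cr\int_0^rm(\tau)^{1/2}\,d\tau+Cr^{1/2}.
\end{equation}

Green's identity for $\omega$ and $s$ on the half-disk $D_r$ (Carleman's formula) reads
\[
r^3N'(r)=-\Lambda(r)+\int_{D_r}s\,\Delta\omega .
\]
The last term is $O(r^3)$ by \eqref{boch}, so $N(r)=M(r)+O(1)$. Since $\Lambda$ is nondecreasing, $m(r)\le\frac83M(r)$ for $r\le r_0/2$. Thus \eqref{Nup} gives
\[
M(r)\le C+\frac Cr\int_0^rM(\tau)^{1/2}\,d\tau,\qquad r\le r_0/2 .
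\]
Let $A_\delta=\sup_{r\le r_0/2}r^\delta M(r)$. Then $A_1<\infty$ because $\omega$ is bounded, and $A_{\delta/2}\le C+2CA_\delta^{1/2}$ for $0<\delta\le1$. So the sequence $A_{2^{-j}}$ is bounded, and therefore $M$ is bounded.

This means that $\int_0^{r_0}m(\tau)\,d\tau/\tau<\infty$. Consequently
\[
\frac1r\int_0^rm^{1/2}\,d\tau\le\Bigl(\int_0^r\frac{m(\tau)}\tau\,d\tau\Bigr)^{1/2}\to0\qquad(r\to0),
\]
and $N(r)\to0$ by \eqref{Nup}. But \eqref{lin} gives $N(r)\ge c\pi/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key2}]
Now $\kappa<0$, so $f_t\ne0$. Write the regular chart as $x+iy$, with $f(0)=0$ and $\Y=\{x>\gamma(y)\}$, where $\gamma'(0)=0$. After a rotation of $\X_{\tilde T}$ we also have $\tilde f(0)=0$.

Let $f=x+iy$. Since $y_t(0)>0$, the pair $(h,y)=(\lambda s,y(s,t))$ is a $\C^{1,\alpha}$ coordinate system near $0$. In it $x=G(h,y)$, where $G$ is $\C^{1,\alpha}$ on a closed half-disk $\overline D\subset\{h\ge0\}$ and
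\[
U(G(h,y),y)=h,\qquad G(0,y)=\gamma(y),\qquad G_h=\frac J{\lambda y_t}.
\]
Thus $G_h(0)=0$, and $G_h\ge ch$ by \eqref{lin}. In the same way $\tilde f$ gives a function $\tilde G$ with $\tilde G_h\ge ch$.

Near $0$ the function $\tilde U$ is increasing in $x$, and $U<\tilde U$ by \eqref{order}. So, after shrinking $D$, the difference $W=G-\tilde G$ is positive in $D$. It satisfies
\begin{equation}\label{contra}
W(0)=0,\qquad W_h(0)=-\tilde G_h(0)\le0 .
\end{equation}

The graphs of $U$ and $\tilde U$ are minimal for the metric $\rho^2(dx^2+dy^2)+dh^2$. Therefore $G$ and $\tilde G$ both solve $\dv\Phi_\xi=\Phi_x$, the Euler equation of the area integrand
\[
\Phi(x,y,\xi)=\rho(x,y)\sqrt{1+\rho^2(x,y)\xi_1^2+\xi_2^2},\qquad x=G,\quad\xi=(G_h,G_y).
\]
Subtracting gives $\dv(A\nabla W+Wb)=b\cdot\nabla W+c_1W$. Here $A$, $b$ and $c_1$ are the averages over $0\le\tau\le1$ of $\Phi_{\xi\xi}$, $\Phi_{\xi x}$ and $\Phi_{xx}$ along $G^\tau=\tilde G+\tau W$. (For a.e.\ $y$ the function $\rho_x(\cdot,y)$ is absolutely continuous.) The matrix $A$ is positive definite, $A$ and $b$ are H\"older continuous, and
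\[
|c_1|\le C+C\int_0^1|\rho_{xx}(G^\tau,y)|\,d\tau .
\]
Since $G^\tau_h\ge ch$, a change of variables gives $\int_D|\rho_{xx}(G^\tau,y)|^8\,h\le C\|\rho_{xx}\|_{L^8}^8$. By H\"older's inequality,
\[
\int_D|\rho_{xx}(G^\tau,y)|^3\le C\Bigl(\int_Dh^{-3/5}\Bigr)^{5/8}<\infty ,
\]
uniformly in $\tau$. So $c_1\in L^3(D)$, and Lemma~\ref{hopf} contradicts \eqref{contra}.
\end{proof}

\section{Examples and concluding remarks}\label{last}

\begin{proof}[Proof of Theorem \ref{Cthm}]
Both examples come from the Weierstrass representation. Let $F=\omega+i\theta$ be holomorphic for $0<s<T$ and continuous for $0\le s\le T$. Assume that $\omega>0$ for $s>0$, that $\theta$ is strictly increasing in $t$, and that $F(\zeta+\pi i)=F(\zeta)+\pi i$. Define $f$ by $df=\frac12(e^Fd\zeta\pm e^{-\overline F}d\bar\zeta)$, so that
\[
(f_s,f_t)=
\begin{cases}
e^{i\theta}(\cosh\omega,\ i\sinh\omega)&\text{for the sign }+,\\
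e^{i\theta}(\sinh\omega,\ i\cosh\omega)&\text{for the sign }-.
\end{cases}
\]
The form $df$ changes sign under $\zeta\mapsto\zeta+\pi i$, so $f$ is well defined on $\overline\X_T$. It satisfies \eqref{H} with $\rho\equiv1$ and $\kappa=\pm1$.

In our examples $f_t$ vanishes at no more than two points. Each curve $f(s,\cdot)$ is closed and its tangent turns strictly monotonically through $2\pi$, so it is a strictly convex Jordan curve. For $s>0$ the vector $f_s$ is a positive multiple of the outer normal, so the support functions increase strictly with $s$. Hence the curves are strictly nested, and $f$ is a diffeomorphism of $\X_T$ onto the ring $\Y$ between the two extreme curves. We check below that $\partial\Y$ has the stated smoothness. Then $f$ is the minimizer, by Lemma~\ref{uniq}.

(a) Put $\beta=\alpha/(1-\alpha)\in(0,1)$, take the sign $+$, and let
\[
F(\zeta)=\zeta+\tfrac18(1-z)^\beta,\qquad z=e^{-2\zeta}.
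\]
Since $\operatorname{Re}(1-z)\ge0$, the function $\omega-s$ is comparable to $|1-z|^\beta$. Also, for $z\ne1$,
\[
\theta_t=\operatorname{Re}F'=1+\tfrac\beta4\operatorname{Re}\bigl[(1-z)^{\beta-1}-(1-z)^\beta\bigr]\ge\tfrac12 .
\]
The boundary of $\Y$ is analytic except at $f(0)$ and at the symmetric point $f(\pi i)$. On $s=0$, near $t=0$, the speed $|f_t|$ is comparable to $|t|^\beta$, and $|\theta_t|\le C|t|^{\beta-1}$. The arc length $\sigma$ measured from $f(0)$ thus has $|\sigma|$ comparable to $|t|^{1+\beta}$, and
\[
|d\theta/d\sigma|\le C|t|^{-1}\le C|\sigma|^{-1/(1+\beta)}=C|\sigma|^{\alpha-1}.
\]
So $\partial\Y\in\C^{1,\alpha}$. As $\kappa>0$ and $J(0)=0$, Theorem~\ref{B} gives $T\le T_-$.

(b) Take the sign $-$ and $F(\zeta)=\zeta+\varepsilon\sinh2\zeta$, where $0<2\varepsilon\cosh2T<1$. Then
\[
\omega=s+\varepsilon\sinh2s\cos2t,\qquad\theta_t=\omega_s>0 .
\]
Since $|f_t|\ge1$, the boundary of $\Y$ is analytic. As $\kappa<0$ and $J=0$ on $s=0$, we have $T=T_+$.

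The function $\Theta=\operatorname{Im}f^{-1}$ increases by $2\pi$ around $\Y$, so its Dirichlet integral is at least $2\pi\Mod\Y$. By the strict concavity of $\tanh$ on $(0,\infty)$,
\[
2\pi\Mod\Y\le\int_\Y|\nabla\Theta|^2=\int_0^T\!\!\int_0^{2\pi}\tanh\omega\,dt\,ds<2\pi\int_0^T\tanh s\,ds .
\]
The last expression equals $2\pi\log\cosh T$.
\end{proof}

\begin{remark}
The exponent in Theorem~\ref{A}(a) is already sharp for conformal maps. Part (b) is sharp as well. For $\rho\equiv1$, $\Y=\{1<|w|<\cosh T_0\}$ and $T>T_0$, the minimizer is $e^{it}\cosh\bigl((s-T+T_0)^+\bigr)$ \cite{AIM,IO}, which is not $\C^2$.
\end{remark}

\begin{remark}
In Theorem~\ref{A} the curvature bound served only to make $\log\rho$ Lipschitz in a suitable chart. It may therefore be dropped if $\log\rho$ is Lipschitz, in particular if $n\ge2$.

It cannot be dropped in general. On the cylinder $\Y=\X_L$, $L<1$, let $\rho^{-2}=1-u^\alpha$. The map
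\[
f=\bigl((1-\alpha/2)s\bigr)^{2/(2-\alpha)}+it
\]
satisfies \eqref{H} with $\kappa=-1$. It is a minimizer for the appropriate $T$ by Lemma~\ref{uniq}, whose proof does not involve the curvature. Its derivative has H\"older exponent exactly $\alpha/(2-\alpha)<\alpha$, the exponent found in \cite{GG} for general variational integrals.

The condition $\log\rho\in\C^{n-1,\alpha}(\overline\Y)$ is, for bounded $\rho$, necessary for the conclusion of Theorem~\ref{B}(b) when $T\neq\Mod\Y$. Indeed, $\rho^2(f)=\kappa/(|f_s|^2-|f_t|^2)$.
\end{remark}

\begin{remark}
For a flat cylinder the minimizers are linear, so $T_+=\infty$. For the Euclidean metric on a planar domain $T_+<\infty$ by \cite{IKKO}. Theorem~\ref{Cthm}(b) shows that circular annuli do not maximize $T_+$ among planar domains of given modulus. We do not know the sharp upper bound.
\end{remark}

\end{document}
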